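\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\qed}{\hfill{\small Q.E.D.}\par\medskip}
\newcommand{\proof}{\noindent\textsc{Proof.} }
\newcommand{\proofof}[1]{\noindent\textsc{Proof of #1.} }

\begin{document}

\title{\textbf{Recurrent Lorentz gases in every dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By analogy with random walks, Lorentz gases are expected to be recurrent
in the plane and transient in dimension three or more. We show that,
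without uniform bounds on the geometry of the scatterers, recurrence is
typical in every dimension.

For a Baire-typical distribution of smooth, strictly convex scatterers in
a cell, the i.i.d.\ gas in $\R^d$ is almost surely recurrent. The same
holds for an explicit ensemble of polyhedra, under a first-moment
condition. Finally, there is a single scatterer, as close as one likes to
a given convex body, for which all uniformly separated configurations
with finite horizon are recurrent, the periodic ones included.
\end{abstract}

\section{Introduction}

In a Lorentz gas a point particle moves at unit speed among infinitely
many fixed scatterers in $\R^d$, and is reflected by them as light is by
a mirror. The invariant measure is infinite, so the first question of
ergodic theory is whether the particle comes back.

For dispersing periodic gases in the plane, with finite horizon, it does
\cite{s,c}. Lenci proved that recurrence implies ergodicity for the
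aperiodic ones \cite{l1}. In \cite{l2} he introduced ensembles in which
the cells of a lattice are filled in an i.i.d.\ fashion. He showed that a
Baire-typical planar gas is recurrent, conjectured that almost every one
is, and obtained a zero-one law which extends to higher dimensions.
Baire-typical recurrence was later proved for planar wind-tree models
\cite{t}, and almost sure recurrence for Lorentz tubes \cite{cls}. See
\cite{cl} for a recent account.

All these recurrence results concern systems that extend in one or two
directions, as P\'olya's theorem would suggest. In three directions one
expects transience. This is supported by the statistical properties of
multidimensional dispersing billiards (see, e.g., \cite{bt}), and we know
of no earlier example of a recurrent gas of separated scatterers in
$\R^3$, periodic or i.i.d.

\medskip

Here we show that the typicality of recurrence is not a planar
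phenomenon. We prove three theorems, each valid for all $d\ge2$.

The first concerns Lenci's ensembles of smooth, strictly convex
scatterers (Section \ref{sec-top}). The ensembles in which almost every
gas is recurrent form a dense $G_\delta$-set for the total variation
distance. Thus any ensemble, in any dimension, can be made recurrent by
changing an arbitrarily small proportion of its cells.

The second gives an explicit ensemble (Section \ref{sec-meas}). Take a
periodic gas of convex polytopes with finite horizon, and engrave on the
faces in each cell a grid of cubic wells, of random pitch $1/N$. If
$\E N=\infty$, for instance if the pitch is uniform in $(0,1)$, then
almost every gas is recurrent.

The third involves no randomness (Section \ref{sec-univ}). For a
Baire-typical roughening of a convex polytope, \emph{every} uniformly
separated gas with finite horizon made of copies of it is recurrent. In
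particular, recurrent periodic gases with finite horizon exist in all
dimensions.

The mechanism is retracing. A corner reflector sends the particle back
parallel to its incoming path. If the reflector is small enough, the
particle follows its whole past in reverse, and the dimension of the space
no longer matters. The role of retracing in the plane was discovered by
Hauge and Cohen \cite{hc}, for the wind-tree model with overlapping trees.
Concave corners are used in \cite{fh} to prove recurrence of some periodic
planar models, and billiard retroreflectors, rectangular wells among them,
are studied in \cite{bkmp}. The use of finite-time events to produce open
sets is taken from \cite{l2}.

We do not settle Lenci's conjecture for a given planar ensemble with
uniform bounds on curvature and separation. Our gases have structure at
arbitrarily small scales, and the proofs depend on it. For the same reason
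the ergodicity theorem of \cite{l1} does not apply to them, and we make no
claim of ergodicity.

\section{Definitions and preliminary results}
\label{sec-defs}

Throughout, $d\ge2$. A \emph{line element} is a pair $x=(q,v)$, with
$q\in\R^d$ and $|v|=1$. We write $-x=(q,-v)$. The line elements based on a
hypersurface with unit normal $\mathbf n$ carry the measure
$d\mu=|v\cdot\mathbf n|\,dq\,dv$. We call $|v\cdot\mathbf n|$ the
\emph{cosine} of $x$. The area of a hypersurface $S$ is denoted by $|S|$.

A \emph{polyhedron} is a finite union of $d$-dimensional compact convex
polytopes. Its boundary consists of \emph{faces}, near whose points it is
a half-space, and of the \emph{skeleton}, a finite union of polytopes of
dimension at most $d-2$.

We use the standard facts on billiards among a locally finite family of
disjoint polyhedra or smooth convex bodies \cite[Chapter 6]{cfs}. Almost
every trajectory avoids skeleta and tangencies and is defined for all
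times. Passing from one cross-section to another along the flow preserves
$\mu$. A trajectory run backwards is a trajectory.

Each of our models has a cross-section $\M=\bigsqcup_\alpha\M_\alpha$,
with $\mu(\M_\alpha)<\infty$, which is missed only by bounded
trajectories. Its Poincar\'e map is denoted by $T$.

\begin{definition}
The gas is \textbf{recurrent} if, for every measurable $A\subseteq\M$,
almost every point of $A$ has a forward $T$-iterate in $A$.
\end{definition}

It suffices that, for each $\alpha$, almost every point of $\M_\alpha$
return to $\M_\alpha$. Indeed, Poincar\'e's theorem then applies to the
first-return map.

\medskip

An \emph{ensemble} is a product space $(\mathcal L,\Pi)=(\Omega,\pi)^\Gamma$,
where $\Gamma$ is a lattice in $\R^d$. The coordinate $\ell_\gamma$ of a
gas $\ell\in\mathcal L$ describes the scatterers of the cell $\gamma$. The
cross-section $\M=\bigsqcup_\gamma(\M_0+\gamma)$ will not depend on
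$\ell$.

For $z=(x,\ell)\in\M_0\times\mathcal L$, define $\gamma_n=\gamma_n(z)$ by
$T_\ell^nx\in\M_0+\gamma_n$. As in \cite[Section 5]{l2}, let $Fz$ be the
pair $(T_\ell x,\ell)$ translated by $-\gamma_1$. Since $T_\ell$ preserves
$\mu$ and $\Pi$ is translation invariant, $F$ preserves the probability
measure $\nu:=\mu\times\Pi/\mu(\M_0)$. Set
\begin{equation}
 W:=\{z \mid \gamma_n\ne0\ \text{for all } n\ge1\},\qquad
 \theta:=\nu(W).
\end{equation}
By the above criterion and translation invariance, almost every gas is
recurrent if and only if $\theta=0$.

Call a time $n\ge1$ \emph{fresh} if
$\gamma_n\notin\{\gamma_0,\dots,\gamma_{n-1}\}$. The next lemma is a form
of the Kesten--Spitzer--Whitman argument on the range of a random walk.

\begin{lemma}\label{lem-fresh}
$\displaystyle\liminf_{m\to\infty}\frac1m\sum_{n=1}^m
\nu\big(W\cap\{n\text{ is fresh}\}\big)\ge\theta^2$.
\end{lemma}

\proof On $W$, the number of fresh times in $[1,m]$ is the number of
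distinct cells among $\gamma_1,\dots,\gamma_m$. This is at least the
number of $n\in[1,m]$ with $F^nz\in W$, because such an $n$ is the last
visit to $\gamma_n$. By the mean ergodic theorem,
$m^{-1}\sum_{n\le m}\nu(W\cap F^{-n}W)$ tends to the squared norm of the
projection of $1_W$ on the invariant functions, which is at least
$\theta^2$. \qed

We need two ways of reversing a ray.

\begin{lemma}\label{lem-rev}
\begin{itemize}
\item[(a)] In the orthant $\{q_1,\dots,q_d>0\}$, a trajectory which misses
the skeleton, and whose initial velocity $v$ has all components negative,
hits each wall once and ends with velocity $-v$.
\item[(b)] Let a particle enter the well $[0,1]^{d-1}\times[-h,0]$ at a
uniformly distributed point of its top, with velocity $v$ and slopes
$s_i:=v_i/|v_d|$. It comes out with velocity $-v$ with probability at
least
\[
 p_h(v):=\prod_{i=1}^{d-1}\dist(2hs_i,2\Z).
\]
\end{itemize}
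\end{lemma}

\proof In both cases the coordinates move independently, which gives (a).
In (b) the particle hits the floor once. If it enters at $q$, the
component $v_i$ is reversed when $\lfloor q_i+2hs_i\rfloor$ is odd. This
has probability $\dist(2hs_i,2\Z)$. \qed

\section{Convex scatterers and topological typicality}
\label{sec-top}

Let $\Gamma=\Z^d$, with cells $\gamma+[0,1]^d$. Fix a periodic, locally
finite family of disjoint, strictly convex $C^3$ bodies. These are the
non-random scatterers. One can choose them so as to make the horizon
finite, although the proof does not need this.

Let $\Omega$ be the space of finite families of disjoint, strictly convex
$C^3$ bodies which lie in $(0,1)^d$ and avoid the non-random scatterers,
with its Borel $\sigma$-algebra. The probability measures on $\Omega$ form
a complete metric space $\mathcal P$ for the distance
$\|\pi-\pi'\|=\sup_A|\pi(A)-\pi'(A)|$. As $\M_0$ we take the line elements
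that enter $[0,1]^d$ outside the non-random scatterers.

\begin{theorem}\label{thm-top}
In every dimension, the set of $\pi\in\mathcal P$ for which almost every
gas is recurrent is a dense $G_\delta$-set.
\end{theorem}

Call $x\in\M_0$, or any of its translates, \emph{$\delta$-good} if its
cosine is at least $\delta$ and its base point is at distance at least
$\delta$ from the non-random scatterers and from the other faces of the
cell.

\begin{lemma}\label{lem-cell}
For every $\delta>0$ there is $c>0$ with the following property. For every
$r>0$ there is $\rho\in\mathcal P$, supported on families of ellipsoids,
such that a particle entering the cell at any $\delta$-good $x$ leaves it
within distance $r$ of $-x$ with $\rho$-probability at least $c$.
\end{lemma}

The point is that $c$ does not depend on $r$.

\medskip

\proof Consider first particles entering the half-space $\{q_d>0\}$. Given
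$v$ with $v_d\ge\delta$, take an orthant with vertex at height 1 and axis
pointing along $-v$. By Lemma \ref{lem-rev}(a), a generic ray of direction
$v$ aimed near the vertex is reversed by $d$ reflections. Keep of each
wall only a small flat disc around the reflection point. These $d$
disjoint discs form a \emph{device}. It reverses all entering line
elements close to the chosen one.

By compactness we find finitely many devices $D_i$ and compact sets $X_i$
of entering line elements with two properties. Every element of $X_i$ is
reversed by $D_i$, through reflections at interior points of the discs.
For every $v$ with $v_d\ge\delta$, some $X_i$ contains a ball of base
points of a fixed radius, all with velocity $v$. The devices and these
trajectories lie within a distance $b$ of the origin.

Choose $i$ uniformly at random. Repeat $D_i$ along the lattice
$3b\Z^{d-1}$, and apply a uniformly distributed horizontal shift. A given
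line element with $v_d\ge\delta$ then belongs to a copy of $X_i$ with
probability at least some $c>0$. In that case it meets no other copy of
the device, and it comes back reversed within distance $2b$.

Shrink this picture by a factor $\lambda$, which does not affect $c$, and
place it along each face of the cell. Discard the devices that come within
$\delta/2$ of a non-random scatterer or of another face. For small
$\lambda$ the remaining devices are disjoint, and the conclusion holds for
good $x$ with error at most $2b\lambda<r/2$.

Finally, replace each disc by a thin ellipsoid with the same equator. As
the thickness tends to zero, the trajectories issuing from the copies of
$X_i$ converge uniformly to the previous ones. \qed

\proofof{Theorem \ref{thm-top}} Write
$\theta(\pi)=\inf_n\theta_n(\pi)$, where
$\theta_n(\pi):=\nu(\gamma_1,\dots,\gamma_n\ne0)$. This event involves at
most $(2n+1)^d$ cells, so $\theta_n$ is continuous on $\mathcal P$. Hence
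the sets $\{\theta<\eps\}$ are open, and by Baire's theorem it is enough
to show that they are dense. This follows from finitely many applications
of the next claim.

\emph{For every $\eps>0$ there is $\kappa>0$ such that every $\pi$ with
$\theta(\pi)\ge\eps$ is a limit of measures $\pi'$ with
$\theta(\pi')\le\theta(\pi)-\kappa$.}

Choose $\delta$ so that the elements which are not $\delta$-good form a
proportion at most $\eps^2/8$ of $\M_0$. Take $c$ from Lemma
\ref{lem-cell} and set $\kappa:=c\eps^2/24$. Given $\pi$, choose $n_0$
with $\theta_{n_0}(\pi)\le\theta(\pi)+\kappa$. Let
$m\ge\max(2,n_0/\kappa)$ be so large that the average in Lemma
\ref{lem-fresh} is at least $3\eps^2/4$.

Almost every trajectory has no tangencies and crosses the faces of the
cells transversally, at interior points. So there is $r>0$ such that,
outside a set of $z$ of measure $\eps^2/8$, the following holds for all
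$n\le m$: every line element that leaves the cell $\gamma_n$ within
distance $r$ of $-T^nx$ runs through the cells
$\gamma_{n-1},\dots,\gamma_0$, in this order.

Let $W_n$ be the set of $z\in W$ which have this property and for which
$n$ is fresh and $T^nx$ is good. By the invariance of $\nu$,
\begin{equation}\label{eq-wn}
 \sum_{n=1}^m\nu(W_n)\ge
 m\Big(\frac34-\frac18-\frac18\Big)\eps^2=\frac{m\eps^2}2 .
\end{equation}

Take $\rho$ from Lemma \ref{lem-cell} for this $r$, and set
$\pi':=(1-1/m)\pi+\rho/m$. Then $\|\pi-\pi'\|\le1/m$. A gas $\ell'$ of the
new ensemble is obtained from $\ell$ by marking each cell with probability
$1/m$ and refilling the marked cells according to $\rho$. We exhibit two
disjoint events on which the orbit of $x$ in $\ell'$ returns to the cell
0.

The first is that the orbit in $\ell$ returns within $n_0$ steps, without
using a marked cell. Its probability is at least $1-\theta(\pi)-2\kappa$.

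The second is that, for some $n\le m$, we have $z\in W_n$, the cell
$\gamma_n$ is the first marked cell on the orbit, and its new content
sends the particle out within $r$ of $-T^nx$. The particle then goes back
through unmarked cells to the cell 0. Given $z\in W_n$, the last two
conditions hold with probability at least
$(1-1/m)^m\,c/m\ge c/(4m)$. Different values of $n$ exclude each other. By
(\ref{eq-wn}), the second event has probability at least
$c\eps^2/8=3\kappa$.

Therefore $1-\theta(\pi')\ge1-\theta(\pi)+\kappa$. Since $m$ can be
arbitrarily large, the claim follows. \qed

\section{Measure-theoretic typicality in an explicit ensemble}
\label{sec-meas}

Baire's theorem does not say how often the small reflectors have to occur.
For polyhedra there is a simple sufficient condition.

Fix a $\Gamma$-periodic family of disjoint convex polytopes with finite
horizon, that is, with bounded free flights. Split it into finite groups
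which are translates of one another; these are the cells. Fix periodically
an orthonormal coordinate system on each face. Divide each polytope into
the pyramids over its faces, with a common apex in its interior.

The state of a cell is a pair $(N,\xi)$ of independent random variables,
with $N\ge1$ and $\xi$ uniform in $[0,1]^{d-1}$. On every face of the
cell, at each point of the grid $(\xi+\Z^{d-1})/N$, we dig a cubic well of
side $1/(2N)$ aligned with the axes. We omit the wells that do not lie in
the pyramid of their face or that touch its lateral boundary. Each
scatterer is then a polyhedron, whose skeleton contains that of the
original polytope.

\begin{theorem}\label{thm-meas}
In every dimension, if $\E N=\infty$ then almost every gas is recurrent.
\end{theorem}

Up to constants, $\E N$ is the mean $(d-2)$-dimensional size of the
skeleton in a cell. The proof weighs two effects of the fine grids. They
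reverse the particle accurately, but their many edges make the way back
narrow.

\medskip

\proof Let $\M_0$ consist of the line elements that enter the original
polytopes of the cell 0. One \emph{step} of $T$ is a reflection or a
passage through a well, followed by a free flight. Each step has exactly
one \emph{floor reflection}, on an original face or on the floor of a
well. Suppose that $\theta>0$, and set
\[
 g(u):=\E\min(1,uN),\qquad 0<u\le1 .
\]
Note that $g(u)\to0$ as $u\to0$.

\emph{Narrow steps.} We claim that
\begin{equation}\label{eq-thin}
 \nu(\text{the first step comes within $u$ of a skeleton})\le Cg(u).
\end{equation}
By the finite horizon, a bounded number of cells is involved. Consider one
of them. If $uN\ge1$ there, we bound the conditional probability by 1.
Otherwise, the $u$-neighborhood of its skeleton is covered by
$O(N^{d-1})$ convex bodies of surface area $O(uN^{2-d})$, for the wells,
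and by $O(1)$ convex bodies of surface area $O(u)$. Lemma \ref{lem-flux}
gives the bound $O(uN)$. This proves (\ref{eq-thin}).

\emph{Opportunities to turn back.} Call $x=(q,v)\in\M$ \emph{good} if its
cosine, the distance from $q$ to the original skeleton, and the number
$p_1(v)$ of Lemma \ref{lem-rev} are all at least $\delta$. Fix $\delta>0$
so that the other elements form a proportion at most $\theta^2/8$ of
$\M_0$.

Let $Q_n$ be the gas in which the cells $\gamma_0,\dots,\gamma_{n-1}$ have
their wells and the other cells have none. Let $W_n(u)$ be the event that
\begin{itemize}
\item $\gamma_1,\dots,\gamma_n\ne0$ and $n$ is fresh;
\item $x$ and $T^nx$ are good;
\item the trajectory from $x$ to $T^nx$ stays at distance more than $u$
from the skeleton of $Q_n$.
\end{itemize}
By Lemma \ref{lem-fresh}, (\ref{eq-thin}) and the invariance of $\nu$, for
all large $m$,
\[
 \sum_{n=1}^m\nu(W_n(u))\ge
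 m\Big(\frac34\theta^2-\frac14\theta^2-Cmg(u)\Big).
\]
Taking $m=\lfloor\theta^2/(4Cg(u))\rfloor$ we obtain, for all small $u$,
\begin{equation}\label{eq-opp}
 \sum_{n\ge1}\nu(W_n(u))\ge\frac{c}{g(u)} ,
\end{equation}
with $c>0$.

\emph{Returns.} The event $W_n(u)\cap\{\gamma_n=\gamma\}$ does not depend
on the state $(N,\xi)$ of the cell $\gamma$. On this event, neither does
$T^nx$. Condition on $N$, assumed large, and set
$u_N:=\sqrt d/(\delta N)$. No well near $T^nx$ has been omitted. Since
$\xi$ is uniform, Lemma \ref{lem-rev}(b) shows that the particle enters a
well and is reversed with probability at least $2^{1-d}\delta$. It comes
out at a distance less than $\delta u_N/2$ from its point of entry.

Suppose that this happens and that $z\in W_n(u_N)$. Apply Lemma
\ref{lem-par} in $Q_n$ to the reversed trajectory, from $-T^nx$ to the
floor reflection of the first step, whose cosine is that of $x$. The
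outgoing particle hits the same faces of $Q_n$. In particular it meets no
cell in which $Q_n$ differs from the true gas. So its first return to
$\M_0$ takes place at time exactly $2n$.

These events are disjoint for different $n$. By (\ref{eq-opp}), and since
$g(u_N)\le(\sqrt d/\delta)\,g(1/N)$, we conclude that
\begin{equation}\label{eq-int}
 \E\,\frac1{g(1/N)}=\E\,\frac N{\Lambda(N)}<\infty,
 \qquad\text{where }\ \Lambda(r):=\E\min(N,r).
\end{equation}

\emph{Conclusion.} It is classical that (\ref{eq-int}) forces
$\E N<\infty$ (cf.\ \cite{e}). Indeed, both $\Lambda(r)$ and
$r/\Lambda(r)$ are non-decreasing, so
\[
 \frac{\min(N,r)}{\Lambda(r)}\le\frac N{\Lambda(N)}
 \qquad\text{for all } r\ge1 .
\]
The left side has mean 1. If $\E N=\infty$, it tends to 0 pointwise as
$r\to\infty$. This contradicts the dominated convergence theorem. Hence
$\theta=0$. \qed

\section{A universal scatterer}
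\label{sec-univ}

So far, each new cell gave the particle an independent chance of being
reversed. We now dispense with independence. What replaces it is that two
reflection points of a polyhedral trajectory determine the trajectory, once
the faces it hits are known. As a consequence they fall almost
independently on any fine periodic pattern.

Fix a convex polytope $P$, and a convex body $P^\circ$ in its interior,
which we call the \emph{core}. The core may be as close to $P$ as we like.
A \emph{box} is a closed rectangular parallelepiped, in any orientation,
disjoint from $P^\circ$. Let $\X$ be the set of countable families $\B$ of
boxes with $\sum_{B\in\B}|\partial B|<\infty$, with the distance
\[
 \varrho(\B,\B'):=\sum_{B\in\B\triangle\B'}|\partial B| .
\]
As a closed subset of an $\ell^1$ space, $\X$ is complete. The finite
families are dense in it.

For finite $\B$, let $K_\B$ be the closure of $P\setminus\bigcup\B$. This
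is a polyhedron. In general, let $K_\B$ be the intersection of the
$K_{\B'}$ over all finite $\B'\subseteq\B$. Thus
$P^\circ\subseteq K_\B\subseteq P$.

Let us check that $K_\B$ reflects particles in a well-defined way. For
finite $\B$, almost every line element entering $P$ has a \emph{passage},
namely its trajectory until it leaves $P$. Adding a box $B$ changes only
the passages that meet $B$. By Lemma \ref{lem-flux}, therefore,
\begin{equation}\label{eq-pass}
 \mu(\text{the passages for $\B$ and $\B'$ differ})\le C\varrho(\B,\B').
\end{equation}
If $\B$ is infinite, add its boxes one at a time. By Borel--Cantelli,
almost every passage is eventually constant. The limit is a polygonal path
with finitely many specular reflections, all at points of $K_\B$. The
resulting dynamics is reversible and preserves $\mu$, and (\ref{eq-pass})
extends to all of $\X$.

\begin{definition}
A \textbf{$\tau$-configuration} is a family of isometries $g_\alpha$ of
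$\R^d$ such that the polytopes $g_\alpha P$ are at mutual distance at
least $1/\tau$, and every segment of length $\tau$ meets a core
$g_\alpha P^\circ$.
\end{definition}

Here $\M_\alpha$ is the set of line elements entering $g_\alpha P$.

\begin{theorem}\label{thm-univ}
In every dimension, $\X$ contains a dense $G_\delta$-set of families $\B$
with the following property. For every $\tau$ and every
$\tau$-configuration, the gas $\{g_\alpha K_\B\}$ is recurrent.
\end{theorem}

Henk and Zong \cite{hz} proved that, for every $d$ and $\eps>0$, there is
a periodic packing of unit balls in $\R^d$ such that the concentric balls
of radius $\eps$ meet all sufficiently long segments. So periodic
$\tau$-configurations exist for any $P$ and $P^\circ$. Taking $\B$ close
to the empty family gives the following.

\begin{corollary}
In every dimension there is a recurrent periodic gas with finite horizon.
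Its scatterers are copies of a given convex polytope, modified on an
arbitrarily small portion of its surface.
\end{corollary}

We first build a piece of wall that reverses a fixed fraction of the rays
from nearly every direction. Let $H=\{q_d\le0\}$, and divide the unit cube
$[0,1]^{d-1}\subset\partial H$ into $L^{d-1}$ equal small cubes. A
\emph{patch of order $L$} is a family of boxes, one for each small cube,
contained in the open ball of radius $1/(2L)$ about its center. Removing
the boxes from $H$ produces disjoint pits.

\begin{lemma}\label{lem-patch}
There are $c_0\in(0,1)$ and $C_0$, depending only on $d$, with the
following property. For every $\eps>0$ and all large $L$ there is a patch
of order $L$, of total surface area at most $C_0$, such that for all
incoming directions $v$ outside a set of measure $\eps$, the points of the
unit cube at which a ray of direction $v$ is reversed have area at least
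$c_0$.
\end{lemma}

\proof We describe a random box of a fixed small size, inside the ball of
radius $1/2$, for which the expected area of reversal is bounded below
uniformly in $v$.

With probability $1/2$, take a cube which has a main diagonal normal to
$\partial H$ and only one vertex in $H$, at a fixed positive depth. By
Lemma \ref{lem-rev}(a), it reverses the rays aimed near this vertex,
uniformly for slopes $|s|\le s_0$, where $s_0=s_0(d)>0$.

With probability $1/2$, take a well with square opening, rotated uniformly
about the normal, whose ratio $h$ of depth to side is uniform in $[1,2]$.
Let $|s|\ge s_0$. With probability at least $1/2$ all the $|s_i|$, in the
axes of the well, exceed some $s_*=s_*(d)>0$. Given this, the probability
that $\dist(2hs_i,2\Z)<\beta$ is at most $\beta(1+1/s_*)$ for each $i$. So
the mean of $p_h(v)$ is bounded below, and Lemma \ref{lem-rev}(b) applies.

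Let $2c_0$ be the resulting lower bound. Use independent copies of this
box, shrunk by the factor $L$, for the small cubes. By Chebyshev's
inequality, the area of reversal is at least $c_0$ with probability
tending to 1, uniformly in $v$. Fubini's theorem gives the required
realization. \qed

Let $X$ be the set of line elements leaving $P$. Define
\[
 e(\B,\tau,t):=\sup\,\mu\{x\in X\mid
 \text{the trajectory of $x$ does not return to $P$ by time } t\},
\]
where the supremum runs over the $\tau$-configurations that contain the
identity.

The trajectories of different $x\in X$, stopped at their first return,
have no line element in common. Up to time $t$ they can reach
$O((1+t)^d)$ scatterers. So (\ref{eq-pass}) shows that, in any
configuration, the stopped trajectories for $\B$ and $\B'$ agree up to
time $t$ outside a set of measure
\begin{equation}\label{eq-lip}
 C(1+t)^d\varrho(\B,\B').
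\end{equation}
In particular, $e$ is continuous in $\B$.

\begin{lemma}\label{lem-key}
There is $\kappa=\kappa(d)>0$ with the following property. For every
finite $\B$ and all $\tau,t,\eta>0$ there are a finite $\B'\supseteq\B$
and $t'>0$ such that
\[
 \varrho(\B,\B')\le\eta,\qquad
 e(\B',\tau,t')\le(1-\kappa)\,e(\B,\tau,t)+\eta .
\]
\end{lemma}

\proof Write $K=K_\B$, $c_1:=2^{1-d}c_0$ and $\kappa:=c_1^2/4$. We will
choose, in this order, a large integer $n$, a small $\delta$, a patch, and
a small $\lambda$. None of them will depend on the configuration. Set
$a:=c_1/(2n)$ and $t':=\max(t,2n\tau+1)$.

\emph{The pattern.} Tile the hyperplane of each face of $K$ with cubes of
side $\lambda$. In each tile mark the concentric cube which occupies the
fraction $a$ of its area. Let $O$ be the union of the marked cubes. In the
middle of each marked cube put a similar copy of the patch, with half the
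side.

Let $\B'$ consist of $\B$ and of the boxes of those tiles which lie in the
face, at distance at least $\delta$ from the skeleton. For small $\lambda$
these boxes avoid the core and make disjoint pits, each meeting only its
own face. Moreover $\varrho(\B,\B')\le C_0a|\partial K|$.

\emph{Choice of $n$.} Fix a $\tau$-configuration containing the identity.
Let $Q$ be the gas made of $P$ and of the other scatterers $g_\alpha K$.
For $x\in X$, let $y_1,\dots,y_n$ be the first $n$ reflection points in
$Q$, and $v_1,\dots,v_n$ the incoming velocities. They involve a number of
scatterers bounded in terms of $n$ and $\tau$. For bookkeeping only, we
draw the pattern on the faces of $P$ as well.

Let $E$ be the set of $x$ for which none of these $n$ reflections is on
$P$ at a time $\le t$. If $x\in E$ returns by time $t$, it makes at least
$n$ reflections before it does. As the stopped trajectories are disjoint,
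such $x$ have measure $O((1+t)^d|\partial K|/n)$.

Let $E'$ be the set of $x$ which do not return by time $t'$ in the gas
defined by $\B'$. By the last estimate and (\ref{eq-lip}), we can fix $n$
so large that
\begin{equation}\label{eq-ee}
 \varrho(\B,\B')\le\eta,\qquad
 \mu(E)\le e(\B,\tau,t)+\frac\eta5,\qquad
 \mu(E'\setminus E)\le\frac\eta5 .
\end{equation}

\emph{Choice of $\delta$ and of the patch.} Let $E_\delta$ be the set of
$x\in E$ whose trajectory, up to $y_n$, stays at distance more than
$2\delta$ from the skeleton of $Q$ and has all cosines, that of $x$
included, at least $\delta$. For each $j$, the map $x\mapsto(y_j,v_j)$
preserves $\mu$. The lines passing within $2\delta$ of the relevant part
of the skeleton have measure $O(\delta)$. So we can fix $\delta$ with
$\mu(E\setminus E_\delta)\le\eta/5$.

Likewise, we can fix a patch of order $L>2/\delta$ such that the $x$ for
which some $v_j$ is an exceptional direction have measure at most
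$\eta/5$.

\emph{Equidistribution.} Let $R_j$ be the set of $x\in E_\delta$ such that
the pattern reverses the ray $(y_j,v_j)$. This implies $y_j\in O$. We
claim that, as $\lambda\to0$, uniformly in the configuration,
\begin{gather}
 \mu(R_j)\ge c_1a\Big(\mu(E_\delta)-\frac\eta5\Big)-O(\lambda),
 \label{eq-one}\\
 \mu\{x\in E_\delta\mid y_j,y_k\in O\}=a^2\mu(E_\delta)+O(\lambda)
 \qquad(j\ne k). \label{eq-two}
\end{gather}
Split $E_\delta$ according to the faces that are hit. This gives a bounded
number of sets $D$. On each $D$, both $(y_j,v_j)$ and $(y_j,y_k)$ are
coordinates, because the unfolded trajectory is the straight line through
the unfolded images of $y_j$ and $y_k$.

In either system of coordinates, $D$ belongs to one of finitely many
semialgebraic families, whose parameters are the relevant isometries
$g_\alpha$. The number of intervals in which a member of a semialgebraic
family meets a line is bounded \cite[Chapter 2]{bcr}.

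For fixed $v_j$, the density of $\mu$ in the variable $y_j$ is constant.
If $v_j$ is not exceptional, the points $y_j$ of reversal form a periodic
set of density at least $c_1a$. Lemma \ref{lem-av} and integration over
$v_j$ give (\ref{eq-one}).

In the variables $(y_j,y_k)$, the density of $\mu$ is the product of the
two cosines divided by $r^{d-1}$, where $r$ is the length of the
trajectory between the two points. Now $r$ is bounded below in terms of
$K$, $\delta$ and $\tau$, since the scatterers of $Q$ reduce to a
half-space in a ball of fixed radius about $y_j$. So this density and its
gradient are bounded on $D$. Lemma \ref{lem-av}, applied to the periodic
function $1_O(y_j)1_O(y_k)$, gives (\ref{eq-two}).

The sets $G_j:=R_j\cap\{y_k\notin O\text{ for all }k<j\}$ are disjoint.
Let $G$ be their union. For small $\lambda$,
\begin{equation}\label{eq-g}
 \mu(G)\ge\Big(nc_1a-\frac{n^2a^2}2\Big)\mu(E_\delta)-\frac{2\eta}5
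 \ge\kappa\,\mu(E)-\frac{3\eta}5 .
\end{equation}

\emph{The points of $G$ return.} Let $x\in G_j$. In the gas defined by
$\B'$, its trajectory follows the old one until it returns to $P$ or
reaches $y_j$. In the first case we are done. In the second, it comes out
of a pit with velocity $-v_j$ at a point $y_j+w$. Here $|w|<b/L$, where
$b<\lambda$ is the side of the copies of the patch.

For small $\lambda$ we have $|w|<\delta^2$, and Lemma \ref{lem-par}
applies to the reversed trajectory. It says that, in $Q$, the particle
goes back to $P$ through reflection points that lie within
$|w|/\delta<b/2$ of $y_{j-1},\dots,y_1$. The latter points are outside
$O$, hence at distance at least $b/2$ from the patches. So the particle
meets no new pit on its way back, and this is also its trajectory in the
new gas. It has spent a time $O(\lambda/\delta)$ in the pit, so it returns
by time $t'$.

Thus $G\cap E'=\emptyset$. By (\ref{eq-ee}) and (\ref{eq-g}),
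\[
 \mu(E')\le\mu(E)-\mu(G)+\frac\eta5\le(1-\kappa)\,e(\B,\tau,t)+\eta .
\]
The configuration was arbitrary, so the lemma is proved. \qed

\proofof{Theorem \ref{thm-univ}} For $j\ge1$, let
\[
 \mathcal U_j:=\{\B\in\X\mid e(\B,j,t)<1/j\ \text{for some } t\}.
\]
This set is open, by (\ref{eq-lip}). Starting from a finite family, $m$
applications of Lemma \ref{lem-key} move it by at most $m\eta$ and bring
$e$ down to at most $(1-\kappa)^m\mu(X)+\eta/\kappa$. Taking $m$ large and
then $\eta$ small, we see that $\mathcal U_j$ is dense.

Let $\B\in\bigcap_j\mathcal U_j$. A $\tau$-configuration is a
$j$-configuration for all $j\ge\tau$, and so is its image under any
$g_\alpha^{-1}$. Hence almost every trajectory leaving $g_\alpha P$
returns to it, for every $\alpha$. The gas is therefore recurrent. \qed

\appendix

\section{Appendix: Three elementary lemmas}

\begin{lemma}\label{lem-flux}
Let $X$ be a set of line elements based on the boundary of a convex
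polytope $P$. Suppose that an arc of billiard trajectory issues from each
$x\in X$, and that different arcs have no line element in common. Then,
for every convex body $U$, the set of $x$ whose arc meets $U$ has measure
at most $C_d|\partial U|$.
\end{lemma}

\proof The arcs that start in $U$ are based on
$\partial P\cap U\subseteq\partial(P\cap U)$. This set has area at most
$|\partial U|$, because surface area is monotone on convex sets. For the
other arcs, the first contact with $U$ defines an injective,
measure-preserving map into the line elements based on $\partial U$. \qed

\begin{lemma}\label{lem-par}
In a gas of polyhedra, let a trajectory leave a face at $(q,v)$ and end at
time $t$ on a face, with cosine at least $\delta$. Suppose that it stays
at distance more than $u$ from the skeleton. Let $w$ be parallel to the
first face, with $|w|<\delta u/2$. Then the trajectory of $(q+w,v)$ begins
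by hitting the same faces in the same order. Each reflection point moves
by at most $|w|$ divided by the corresponding cosine.
\end{lemma}

\proof Let $q_\sigma(\cdot)$ be the trajectory of $(q+\sigma w,v)$ on the
time interval $[0,t+u/2]$, for $0\le\sigma\le1$. The path $q_0$ stays at
distance more than $u/2$ from the skeleton.

If $q_\sigma$ avoids the skeleton, so do the neighboring paths, and their
unfoldings are parallel translates of one another. Folding along a face
does not increase distances. So, as long as the skeleton has been avoided,
$q_\sigma$ is within $\sigma|w|$ of $q_0$ at equal times. Its distance
from the skeleton is then at least $u/2-|w|>0$. By continuity this holds
up to $\sigma=1$.

Consequently no reflection is created, destroyed or reordered, except at
the end of the time interval. Translating a line by $w$ changes both the
point and the time at which it meets a hyperplane by at most $|w|$ divided
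by the cosine. In particular, the reflection at time $t$ moves by less
than $u/2$ and stays in the interval. \qed

\begin{lemma}\label{lem-av}
Let $f$ be a function on $\R^k$, supported in a fixed bounded set, whose
total variation on every line parallel to an axis is at most $V$. Let
$\chi:\R^k\to[0,1]$ be $\lambda\Z^k$-periodic, with mean $\bar\chi$. Then
$\int f\chi=\bar\chi\int f+O(V\lambda)$.
\end{lemma}

\proof Moving one coordinate at a time gives
$\|f(\cdot+h)-f\|_1=O(V|h|)$. Now average $\int f(y+h)\chi(y)\,dy$ over
$h\in[0,\lambda]^k$. The result is $\bar\chi\int f$. \qed

\end{document}
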